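\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\B{{\mathcal B}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of the standardness criterion\\ for the split-words process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By results of Vershik, Laurent, Heicklen and Ceillier, the filtration of a split-word process with lengths $\ell_n$ and ratios $r_n$ is standard, or of product type, exactly when the series $\sum_n \ln(r_n)/\ell_n$ diverges. We give a short self-contained proof in which each direction comes from a one-step inequality. When the series diverges, we build generating innovations by a greedy rule. When it converges, the chain rule for entropy excludes standardness. No general standardness criterion is used.
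\end{abstract}

\section{Introduction}

Filtrations are indexed here by the integers $n\le0$, and $\sigma$-fields are completed. A filtration is of \emph{product type} if it is generated by a sequence of independent random variables. Vershik~\cite{vershik} discovered that this can fail even when the tail $\sigma$-field is trivial and each step of time adds one independent uniform variable. The split-word processes, derived from his examples by Smorodinsky~\cite{smorodinsky} and Laurent~\cite{thesis}, display both behaviours.

Fix an alphabet $A$ with $N$ letters, $2\le N<\infty$, and integers $r_n\ge2$ for $n\le0$. Put $\ell_0=1$ and $\ell_{n-1}=r_n\ell_n$, and write $[r]=\{1,\ldots,r\}$. A word $x$ of length $\ell_{n-1}$ is the concatenation of $r_n$ subwords $x[1],\ldots,x[r_n]$ of length $\ell_n$. The \emph{split-word process} $(X_n,V_n)_{n\le0}$ and its natural filtration $\F$ are described by the following properties, required for each $n\le0$:
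\begin{itemize}
\item $X_n$ is uniform on $A^{\ell_n}$;
\item $V_n$ is uniform on $[r_n]$ and independent of $\F_{n-1}$;
\item $X_n=X_{n-1}[V_n]$.
\end{itemize}

We say that $\F$ is \emph{immersed} in a filtration $\G$ if, for all $n$, $\F_n\subset\G_n$ and $\F_n$ is conditionally independent of $\G_{n-1}$ given $\F_{n-1}$. As in~\cite{ceillier}, $\F$ is called \emph{standard} if, possibly on a larger probability space, it is immersed in the natural filtration of an i.i.d.\ sequence.

\subsection{Results}

We give a new proof of the main theorem of Ceillier~\cite{ceillier}.

\begin{theorem}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item[(a)] The series $\sum_n \ln(r_n)/\ell_n$ diverges.
\item[(b)] $\F$ is generated by independent variables $V'_n$, with $V'_n$ uniform on $[r_n]$.
\item[(c)] $\F$ is of product type.
\item[(d)] $\F$ is standard.
\end{enumerate}
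\end{theorem}

Section~\ref{tools} contains the tools for section~\ref{product}, which shows that (a) implies (b), (c) and (d). Section~\ref{nonstandard} shows that each of (c) and (d) implies (a). Following~\cite{thesis,ceillier}, we call $\Delta$ the convergence of the series and $\neg\Delta$ its divergence.

\subsection{Earlier proofs}

Non standardness under $\Delta$ is due to Vershik~\cite{vershik}, in a closely related model, and to Laurent~\cite{thesis}; Smorodinsky~\cite{smorodinsky} treated the case $r_n=2$. The streamlined proof in~\cite{ceillier} contradicts the I-cosiness criterion of \'Emery and Schachermayer~\cite{emery}. It uses an enumeration of tree automorphisms, a recursion for the associated semi-metrics, Birkhoff's theorem on bistochastic matrices and Hoeffding's inequality. Here these are replaced by lemma~\ref{entropy}. Entropy as an obstruction to standardness is Vershik's idea: his exponential entropy, defined from the orbits of words under tree automorphisms, vanishes for standard filtrations (see~\cite{vershik,gorbulsky}, and~\cite{scalings} for a probabilistic account). We estimate instead the entropy of $X_n$ given the independent variables in whose filtration $\F$ is supposed to be immersed.

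Standardness under $\neg\Delta$ is due to Heicklen~\cite{heicklen}, in Vershik's model and through Vershik's criterion, and to Ceillier~\cite{ceillier}, by a direct construction. (For Heicklen's paper we rely on the accounts in~\cite{ceillier,threshold}.) Ceillier's construction is the closest work to ours, and we keep two of its ideas. The first, which is Laurent's, is to change the innovation $V_n$ by matching the subwords of $X_{n-1}$ with a fixed list. The second, Ceillier's partial coupling, is to match only about $\ln r_n$ letters of each subword.

The difference lies in the choice of these letters. In~\cite{ceillier} they form a prefix, and one waits for the process to fall into that prefix. This calls for a subsequence of times subject to six conditions, a further extraction, and both Borel--Cantelli lemmas. We work backwards from the word to be predicted, as in Vershik's iteration of metrics, and at each time we match \emph{the positions which are so far predicted worst}. The probability of error then obeys a linear recursion, inequality~\eqref{recursion}, which concludes at once. The last step, concatenating constructions made on successive intervals of time, is classical (compare~\cite{vershik,emery}).

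\section{Method and tools}\label{tools}

The two lemmas of this section are variants of lemmas 2.1 and 2.3 in~\cite{ceillier}, which go back to~\cite{thesis}.

\subsection{Change of innovations}

\begin{definition}
A \emph{new innovation at time $n$} is a random variable $V'_n=\varphi_{X_{n-1}}(V_n)$, where $\varphi_x$ is a permutation of $[r_n]$ for each $x\in A^{\ell_{n-1}}$.
\end{definition}

\begin{lemma}\label{change}
Let $n<m\le0$, and let $V'_{n+1},\ldots,V'_m$ be new innovations. Then $W=(V'_{n+1},\ldots,V'_m)$ is $\F_m$-measurable, independent of $\F_n$, and uniform on the set $[r_{n+1}]\times\cdots\times[r_m]$, which has $\ell_n/\ell_m$ elements. Moreover, $(X_m,V_m)$ is a function of $(X_n,W)$.
\end{lemma}

\begin{proof}
Given $\F_{k-1}$, the permutation used at time $k$ is known and $V_k$ is uniform, so $V'_k$ is uniform. Also $V'_k$ is $\F_k$-measurable. Finally, $X_{k-1}$ and $V'_k$ determine $V_k$, hence $X_k$. Apply these facts for $k=n+1,\ldots,m$.
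\end{proof}

\subsection{Coupling with a fixed word}

A single innovation can reveal any function of $X_n$ which takes few enough values.

\begin{lemma}\label{onestep}
Let $\kappa$ be a map from $A^{\ell_n}$ to a finite set $K$. There exist a new innovation $V'_n$ and a map $g:[r_n]\to K$ such that
$$\P[\kappa(X_n)\ne g(V'_n)]\le 2|K|/\sqrt{r_n}.$$
\end{lemma}

\begin{proof}
Put $r=r_n$ and $p_a=\P[\kappa(X_n)=a]$. Choose $g$ taking each value $a\in K$ at least $\lfloor rp_a\rfloor$ times. For $x\in A^{\ell_{n-1}}$, let $S_a(x)$ count the indices $v$ with $\kappa(x[v])=a$. For each $a$, send $\min(S_a(x),\lfloor rp_a\rfloor)$ of these indices injectively into $g^{-1}(a)$, and extend the resulting map to a permutation $\varphi_x$ of $[r]$. The number of $v$ such that $\kappa(x[v])\ne g(\varphi_x(v))$ is at most
$$\sum_{a\in K}\big(S_a(x)-\lfloor rp_a\rfloor\big)^+\le\sum_{a\in K}\big(1+|S_a(x)-rp_a|\big).$$
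The subwords of $X_{n-1}$ are independent copies of $X_n$. Thus $S_a(X_{n-1})$ has mean $rp_a$ and variance at most $r$, and $\E|S_a(X_{n-1})-rp_a|\le\sqrt r$. Since $V_n$ is uniform and independent of $X_{n-1}$, the probability in the statement is at most $|K|(1+\sqrt r)/r\le2|K|/\sqrt r$.
\end{proof}

\section{Proof of standardness under $\neg\Delta$}\label{product}

\subsection{Construction of the new innovations}

\begin{proposition}\label{predict}
Assume $\neg\Delta$. For every $m\le0$ and $\varepsilon>0$, there exist $n<m$, new innovations $V'_{n+1},\ldots,V'_m$ and a map $c$ such that
$$\P[X_m\ne c(V'_{n+1},\ldots,V'_m)]\le\varepsilon.$$
\end{proposition}

\begin{proof}
Let $B=A^{\ell_m}$. For $n\le m$, set
$$L_n=\frac{\ell_n}{\ell_m}\ge2^{m-n},\qquad
\alpha_n=\min\Big(1,\frac{\log_N r_n}{4\ell_n}\Big),\qquad
\lambda_n=\lfloor\alpha_nL_n\rfloor .$$
Then $\sum_n\alpha_n=\infty$ and $|B|^{4\lambda_n}\le N^{4\alpha_n\ell_n}\le r_n$.

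We choose $V'_m,V'_{m-1},\ldots$ in this order. Alongside, we define a predictor $c_n(W_n)$ of $X_m$ from $W_n=(V'_{n+1},\ldots,V'_m)$, and we call
$$\delta_n=\P[X_m\ne c_n(W_n)]$$
its error. At the start, $W_m$ is the empty tuple and $c_m$ is any constant in $B$.

\medskip\noindent\textbf{First step: choice of $V'_n$.}
Suppose that $W_n$ and $c_n$ have been defined. By lemma~\ref{change} (trivially if $n=m$), $W_n$ is uniform on a set of $L_n$ elements, it is independent of $\F_n$, and $X_m=\Phi(X_n,W_n)$ for some map $\Phi$. Hence
$$\delta_n=\frac1{L_n}\sum_w q(w),\qquad\text{where } q(w)=\P[\Phi(X_n,w)\ne c_n(w)].$$
Let $I$ consist of $\lambda_n$ elements $w$ at which $q$ is largest. Apply lemma~\ref{onestep} to
$$\kappa(x)=(\Phi(x,w))_{w\in I}\in B^I.$$
This gives a new innovation $V'_n$ and a map $g=(g_w)_{w\in I}$ from $[r_n]$ to $B^I$ with
\begin{equation}\label{key}
\P[\kappa(X_n)\ne g(V'_n)]\le 2|B|^{\lambda_n}/\sqrt{r_n}\le2|B|^{-\lambda_n}\le 2^{1-\lambda_n}.
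\end{equation}
We have $W_{n-1}=(V'_n,W_n)$, and we change the prediction on $I$ only:
$$c_{n-1}(v,w)=\begin{cases}g_w(v)&\text{if }w\in I,\\ c_n(w)&\text{if }w\notin I.\end{cases}$$

\medskip\noindent\textbf{Second step: the error decreases.}
Since $W_n$ is independent of $(X_n,V'_n)$,
$$\delta_{n-1}=\frac1{L_n}\sum_{w\notin I}q(w)+\frac1{L_n}\sum_{w\in I}\P[\Phi(X_n,w)\ne g_w(V'_n)].$$
By the choice of $I$, the first term is at most $(1-\lambda_n/L_n)\delta_n$. By~\eqref{key}, the second is at most $\lambda_n2^{1-\lambda_n}/L_n\le1/L_n$. As $\lambda_n/L_n\ge\alpha_n-1/L_n$ and $\delta_n\le1$, we obtain
\begin{equation}\label{recursion}
\delta_{n-1}\le(1-\alpha_n)\,\delta_n+2/L_n .
\end{equation}
If $\delta_n>\varepsilon$ for every $n<m$, then $\varepsilon\alpha_n\le\delta_n-\delta_{n-1}+2/L_n$ for these $n$. Summing gives $\varepsilon\sum_{n<m}\alpha_n\le3$, a contradiction.
\end{proof}

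\subsection{Use of the innovations to recover the process}\label{recover}

Assume (a). Starting from $m_0=0$, repeated use of proposition~\ref{predict} gives times $m_0>m_1>\cdots$ and a new innovation $V'_k$ at each time $k\le0$ with the following property: for every $j\ge0$, some function $\widehat X_j$ of $(V'_k)_{m_{j+1}<k\le m_j}$ satisfies
$$\P[X_{m_j}\ne\widehat X_j]\le2^{-j}.$$
By lemma~\ref{change}, the $V'_k$ are independent and uniform, and their natural filtration $\F'$ is contained in $\F$.

Fix $n\le0$. For each $j$ with $m_j<n$, the pair $(X_n,V_n)$ is a function of $X_{m_j}$ and $V'_{m_j+1},\ldots,V'_n$. Substituting $\widehat X_j$ for $X_{m_j}$ yields an $\F'_n$-measurable variable which differs from $(X_n,V_n)$ with probability at most $2^{-j}$. Letting $j\to\infty$, we see that $(X_n,V_n)$ is $\F'_n$-measurable. So $\F=\F'$, which proves (b) and (c).

For (d), enlarge the space with independent variables $\xi_n$, uniform on $[0,1)$ and independent of $\F_0$. The variables $(V'_n-1+\xi_n)/r_n$ are i.i.d.\ and generate the filtration $(\F_n\vee\sigma(\xi_k\,;k\le n))_{n\le0}$, in which $\F$ is immersed. \qed

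\section{Proof of non standardness under $\Delta$}\label{nonstandard}

Assume (c) or (d). In both cases, $\F$ is immersed in the natural filtration $\G$ of some independent sequence $(U_n)_{n\le0}$. We shall deduce (a), using only that $X_n$ is $\G_n$-measurable and that $V_n$ is independent of $\G_{n-1}$. The latter holds because $\P[V_n=v\,|\,\G_{n-1}]=\P[V_n=v\,|\,\F_{n-1}]=1/r_n$.

\subsection{Preliminary notions}

For a variable $Y$ with finitely many values and a $\sigma$-field $\B$, the conditional entropy is
$$H(Y|\B)=-\E\sum_y\P[Y=y|\B]\ln\P[Y=y|\B].$$
We abbreviate $H(Y|\B\vee\sigma(U))$ to $H(Y|\B,U)$ and use the following textbook facts.
\begin{itemize}
\item $H(Y|\B)$ does not increase when $\B$ is enlarged. It lies between $0$ and the logarithm of the number of values of $Y$, and it vanishes if $Y$ is $\B$-measurable.
\item The chain rule $H(Y,Z|\B)=H(Y|\B)+H(Z|\B,Y)$ holds, and so entropy is subadditive.
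\item $H(Y|\B,U)=H(Y|\B)$ if $U$ is independent of $\B\vee\sigma(Y)$.
\item If $\B_k$ increases to $\B$, then $H(Y|\B_k)\to H(Y|\B)$, by martingale convergence.
\end{itemize}

\subsection{Bounding below the entropy per letter}

\begin{lemma}\label{entropy}
For every $\sigma$-field $\B\subset\G_{n-1}$,
$$\frac{H(X_n|\B,U_n)}{\ell_n}\ge\frac{H(X_{n-1}|\B)}{\ell_{n-1}}-\frac{\ln r_n}{\ell_n}.$$
\end{lemma}

\begin{proof}
Since $V_n$ is uniform and independent of $\B\vee\sigma(X_{n-1})$,
\begin{equation}\label{split}
H(X_n|\B)\ge H(X_n|\B,V_n)=\frac1{r_n}\sum_{v=1}^{r_n}H(X_{n-1}[v]\,|\,\B)\ge\frac{H(X_{n-1}|\B)}{r_n}.
\end{equation}
Next, $X_n$ is a function of $Z=(X_{n-1},V_n)$, so the chain rule gives
\begin{align*}
H(X_n|\B)-H(X_n|\B,U_n)
&=H(Z|\B)-H(Z|\B,U_n)\\
&\qquad-\big(H(Z|\B,X_n)-H(Z|\B,U_n,X_n)\big)\\
&\le H(Z|\B)-H(Z|\B,U_n)\\
&\le H(X_{n-1}|\B)+\ln r_n-H(X_{n-1}|\B,U_n)\\
&=\ln r_n,
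\end{align*}
the last equality because $U_n$ is independent of $\G_{n-1}$. Combine this with~\eqref{split} and divide by $\ell_n$.
\end{proof}

\subsection{End of the proof}

Let $p<m\le0$. Apply lemma~\ref{entropy} for $n=p+1,\ldots,m$ with $\B=\sigma(U_{p+1},\ldots,U_{n-1})$, which is trivial for $n=p+1$. Since $H(X_p)=\ell_p\ln N$, adding these inequalities gives
$$\frac{H(X_m|U_{p+1},\ldots,U_m)}{\ell_m}\ge\ln N-\sum_{n=p+1}^m\frac{\ln r_n}{\ell_n}.$$
As $p\to-\infty$, the left side tends to $H(X_m|\G_m)/\ell_m=0$. Therefore
$$\sum_{n\le m}\frac{\ln r_n}{\ell_n}\ge\ln N>0\qquad\text{for every }m\le0,$$
and the series diverges. This completes the proof of theorem~\ref{main}. \qed

\begin{remark}
Laurent~\cite{cosiness} extended the theorem to general alphabets, and the same proof covers this case. Let the letters be i.i.d.\ in a Polish space, with a law that is not a Dirac mass. Choose finite-valued Borel maps $\pi_0,\pi_1,\ldots$, each a function of the next, which together generate the Borel $\sigma$-field, with $\pi_0$ not almost surely constant. Let them act on words letter by letter. Uniformity of the letters was used above only to compute $H(X_p)$. So section~\ref{nonstandard} applies to the words $\pi_0(X_n)$, with the entropy of $\pi_0$ in place of $\ln N$. In section~\ref{recover}, on the interval $m_{j+1}<k\le m_j$, apply proposition~\ref{predict} to the process $(\pi_j(X_k),V_k)$. The argument there then recovers $V_n$ and $\pi_i(X_n)$ for every $i$, hence $X_n$.
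\end{remark}

\end{document}
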